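\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\svskip}{\vspace{3mm}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\SE}{{\mathcal E}}
\newcommand{\SO}{{\mathcal O}}
\newcommand{\Spec}{{\rm Spec}\:}
\newcommand{\ol}{\overline}
\newcommand{\QED}{{\unskip\nobreak\hfil\penalty50\quad\null\nobreak\hfil
{$\Box$}\parfillskip0pt\finalhyphendemerits0\par\medskip}}
\newcommand{\Proof}{\noindent{\bf Proof.}\quad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[$\A^1$-fibrations in families]{$\A^1$-fibrations in families of affine surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f : Y \to T$ be a morphism from a smooth complex affine threefold onto a smooth curve whose general
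fibers have $\A^1$-fibrations of affine type. Gurjar, Masuda and Miyanishi proved that $f$ factors through
an $\A^1$-fibration after an \'etale base change, and that no base change is needed for a log deformation
in which the section at infinity has no monodromy. We give a short proof of both assertions. The first
follows from one isomorphism of fields. For the second, we average a fiber at infinity over the boundary
components. The result is a divisor on the completed threefold whose linear system is the required fibration.
\end{abstract}

\maketitle

\section*{Introduction}

Suppose that the general members of a family of smooth affine surfaces have $\A^1$-fibrations over affine
curves. A surface may have many such fibrations, and it is not evident that they can be chosen so as to fit
together on the total space. The main theorem of Gurjar-Masuda-Miyanishi
\cite[Theorem 2.8]{GMM}\footnote{We follow the numbering of the preprint. The theorem is quoted as Theorem 3.8
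in \cite{DK1, DK2}.}, which is Theorem \ref{main} below, makes two assertions. Such a choice is always possible
after shrinking the base curve and passing to a finite \'etale covering. It is possible over the given base
curve if the family has a suitable completion in which the section at infinity has no monodromy. The original
proof deforms $(0)$-curves and $(-1)$-curves by means of Hilbert schemes, contracts extremal rays over the
base, and follows the base points of pencils through simultaneous blowing-ups and blowing-downs.

The first assertion was reproved and generalized by Dubouloz-Kishimoto. In \cite{DK1} they descend the family
to a small field, transfer the logarithmic Kodaira dimension from a closed fiber to the generic fiber, and
apply the theorem of Miyanishi-Sugie \cite{MS}. In \cite{DK2} they obtain cylinders in any dimension by the
same descent and a specialization lemma, a method also found in Kraft-Russell \cite{KR}. Their theorems
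without base change require the fibers to be irrational or, more generally, to contain cylinders over
non-uniruled varieties, and so do not give the second assertion. Flenner-Kaliman-Zaidenberg \cite{FKZ} treat
log deformations in which no boundary component has monodromy, whereas the second assertion restricts only one
component. We know of no earlier proof of it other than the one in \cite{GMM}.

In the section one, we state the theorem and prove the first assertion. This part shortens the argument of
Dubouloz-Kishimoto and claims no new principle. We use the well-known fact that the geometric generic fiber is
isomorphic, as an abstract scheme, to a closed fiber (see Vial \cite[Lemma 2.1]{V}, who credits Totaro), and
we include its proof. The fibration is then carried over as it stands, and neither the theorem of
Miyanishi-Sugie nor a specialization lemma is needed.

In the section two, we prove the second assertion. The idea of watching a fiber at infinity, and the
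observation that curves permuted by the monodromy are algebraically equivalent in the threefold, are taken
from \cite{GMM}. The new step is Lemma \ref{average}, which averages the multiplicities of one fiber at
infinity to obtain a divisor on the whole completed threefold. After this, only standard surface theory and
Grauert's theorem on direct images are used. There is no Hilbert scheme, no birational modification of the
threefold and no change of the base. We obtain the fibration over every point of the base curve, although we
assume it on only one fiber (Theorem \ref{retraction}).

\section{$\A^1$-fibrations after an \'etale base change}

We work over $\C$, as in \cite[Section 2]{GMM}. Varieties are irreducible and points are closed. An
{\em $\A^1$-fibration} (resp. a {\em $\BP^1$-fibration}) is a dominant morphism of varieties with general
fibers isomorphic to $\A^1$ (resp. $\BP^1$). An $\A^1$-fibration on a surface is of {\em affine type} if its
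base curve is affine.

Let $f : Y \to T$ be a morphism from a smooth affine threefold onto a smooth curve with irreducible general
fibers. A subscript $t$ denotes the fiber over $t \in T$. Suppose that $Y$ is open in a threefold $\ol{Y}$ and
that $f$ extends to a smooth projective morphism $\ol{f} : \ol{Y} \to T$. This completion is a
{\em log deformation} if $S=\ol{Y}\setminus Y$ is a simple normal crossing divisor whose components
$S_0, \ldots, S_r$ are transversal to every fiber $\ol{Y}_t$, and if every $D_t=S|_{\ol{Y}_t}$ is a reduced
simple normal crossing divisor. Each $S_i \to T$ is then smooth and projective. In its Stein factorization
\[
S_i \longrightarrow T_i \longrightarrow T,
\]
the irreducible curve $T_i$ is finite \'etale over $T$, say of degree $n_i$. The smooth curve
$S_{i,t}=S_i\cap\ol{Y}_t$ has $n_i$ components, and each of them is a fiber of $S_i \to T_i$. Such a component
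has {\em no monodromy} if $n_i=1$.

\begin{thm}[Gurjar-Masuda-Miyanishi]\label{main}
Let $f : Y \to T$ be a surjective morphism from a smooth affine threefold to a smooth curve, whose general
fibers are irreducible and have $\A^1$-fibrations of affine type.
\begin{enumerate}
\item[(1)]
There is a finite \'etale covering $T'$ of a dense open set of $T$ such that $Y\times_TT' \to T'$ factors
through an $\A^1$-fibration on $Y\times_TT'$.
\item[(2)]
The morphism $f$ itself factors through an $\A^1$-fibration on $Y$ if it has a completion
$\ol{f} : \ol{Y} \to T$ with the following properties.
\begin{enumerate}
\item[(i)] The completion is a log deformation.
\item[(ii)] The given fibration on each $Y_t$ is the restriction of a $\BP^1$-fibration $\varphi_t$ on
$\ol{Y}_t$.
\item[(iii)] For some $t_0 \in T$, the section of $\varphi_{t_0}$ contained in $D_{t_0}$ has no monodromy.
\end{enumerate}
\end{enumerate}
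\end{thm}

We first write a fibration of affine type in terms of finitely many functions. An $\A^1$-fibration $X \to Z$
on a smooth affine surface extends to a $\BP^1$-fibration on some smooth completion of $X$, and the points at
infinity of the general fibers form a section. Hence $X \to Z$ is a trivial $\A^1$-bundle over a dense open
set (cf. \cite[V.2.2]{H}). If $Z$ is affine, choose generators $a_1, \ldots, a_n$ of its coordinate ring such
that $a_1$ is nonzero and the bundle is trivial over $\{a_1 \ne 0\}$. Let $z$ be a fiber coordinate there,
multiplied by a power of $a_1$ so as to be regular on $X$. With $k=\C$, the coordinate ring $\Lambda$ of $X$
then satisfies
\begin{equation}\label{cyl}
\begin{gathered}
\Lambda[a_1^{-1}]=k[a_1^{\pm1},a_2,\ldots,a_n][z], \qquad a_1,\ldots,a_n,z \in \Lambda,\\
z \mbox{ is transcendental over } k(a_1,\ldots,a_n).
\end{gathered}
\end{equation}

\noindent
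{\bf Proof of Theorem \ref{main}, (1).}\quad
Shrinking $T$, we may assume that $T=\Spec R$ and $Y=\Spec B$, that $f$ is smooth, and that every $Y_t$ is
irreducible and has an $\A^1$-fibration of affine type. Choose finite presentations
\[
R=\C[u]/(P_i(u)), \qquad B=R[x]/(Q_j(\eta,x)),
\]
where $u$ and $x$ are tuples of variables, $\eta$ is the class of $u$ in $R$, and $Q_j \in \C[u,x]$. Let
$k_0 \subset \C$ be the countable field generated by the coefficients of the $P_i$ and $Q_j$, and let $\Omega$
be an algebraic closure of the quotient field of $R$. The fields $\Omega$ and $\C$ are algebraically closed of
transcendence degree $2^{\aleph_0}$ over $k_0$, so there is a $k_0$-isomorphism $\sigma : \Omega \to \C$. Put
$t=\sigma(\eta)$. This is a point of $T$ because $P_i(t)=\sigma(P_i(\eta))=0$. Applying $\sigma$ to
coefficients gives a ring isomorphism
\[
B\otimes_R\Omega=\Omega[x]/(Q_j(\eta,x)) \ \stackrel{\sim}{\longrightarrow}\
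\C[x]/(Q_j(t,x))=\Gamma(Y_t,\SO_{Y_t})
\]
which maps $\Omega$ onto $\C$. Therefore $\Lambda=B\otimes_R\Omega$ is a domain and has elements
$a_1,\ldots,a_n,z$ satisfying \eqref{cyl} with $k=\Omega$.

Express $a_1,\ldots,a_n,z$ as polynomials in the generators $x$, and these generators as polynomials in
$a_1^{\pm1},a_2,\ldots,a_n,z$. Let $R' \subset \Omega$ be the $R$-algebra generated by the finitely many
coefficients which occur. They are algebraic over $R$, so $T'=\Spec R'$ is finite \'etale over $T$ once $T$ is
shrunk again. By flatness, $B'=B\otimes_RR'$ is a subring of $\Lambda$. By the choice of $R'$, it contains
$A=R'[a_1,\ldots,a_n]$ and $z$, and
\[
B'[a_1^{-1}]=A[a_1^{-1}][z].
\]
Thus the $T'$-morphism $Y\times_TT'=\Spec B' \to \Spec A$ is an $\A^1$-fibration.
\QED

\begin{remark}{\em
If the fibration on $Y_t$ is taken to be onto a smooth curve, then the morphism just constructed is
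surjective, with smooth target, over the generic point of $T'$. Indeed,
$A\otimes_{R'}\Omega=\Omega[a_1,\ldots,a_n]$. Both properties then hold everywhere after a further shrinking
of $T$.}
\end{remark}

\section{$\A^1$-fibrations in the absence of monodromy}

In this section we assume the conditions (i) and (iii) of Theorem \ref{main}, and we need (ii) only for
$t=t_0$. Number the components of $S$ so that the section in (iii) lies on $S_0$. Since $n_0=1$, the curves
$S_{0,t}$ are irreducible, and $S_{0,t_0}$ is that section. Let $C$ be a general fiber of $\varphi_{t_0}$. It
meets $D_{t_0}$ in a single point, which is a general point of the section. Hence
\begin{equation}\label{numC}
(K_{\ol{Y}}\cdot C)=-2, \qquad (S_0\cdot C)=1, \qquad (S_i\cdot C)=0 \quad (i \ge 1).
\end{equation}
Here we use that $K_{\ol{Y}}$ restricts to the canonical class on each $\ol{Y}_t$.

For $1$-cycles supported on fibers of $\ol{f}$, the sign $\equiv$ means that every line bundle on the
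{\em threefold} $\ol{Y}$ has the same degree on both. The degree of a line bundle is constant on the fibers of
the flat morphism $S_i \to T_i$. So, for fixed $i$, all components of all the curves $S_{i,t}$ have one and
the same class $\gamma_i$, and $S_{i,t}\equiv n_i\gamma_i$.

\begin{lem}\label{average}
Let $m>0$ be a common multiple of $n_1,\ldots,n_r$. There is an effective divisor $E$ supported on
$S_1\cup\cdots\cup S_r$ such that, for every $t \in T$, the divisor $E_t=E|_{\ol{Y}_t}$ satisfies
$E_t\equiv mC$ and has intersection number zero on $\ol{Y}_t$ with each of its own components.
\end{lem}

\Proof
The fibration on $Y_{t_0}$ is of affine type, so some fiber $F$ of $\varphi_{t_0}$ is supported on $D_{t_0}$.
No component of $F$ lies on $S_0$, because $S_{0,t_0}$ is a section. For $i \ge 1$, let $b_i$ be the sum of
the multiplicities in $F$ of the components lying on $S_i$, and put
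\[
E=m\sum_{i=1}^r\frac{b_i}{n_i}\,S_i .
\]
Then $E_t\equiv m\sum b_i\gamma_i\equiv mF\equiv mC$. If $\Gamma$ is a component of $S_{i,t}$ with $i \ge 1$,
then \eqref{numC} gives
\[
n_i(E\cdot\Gamma)=(E_t\cdot S_{i,t})_{\ol{Y}_t}=(S_i\cdot E_t)=m(S_i\cdot C)=0 .
\]
This proves the last statement.
\QED

The next lemma is classical. Its proof is the usual one for a smooth rational curve of self-intersection zero
(cf. \cite[V.4.3]{BHPV}). We use Zariski's lemma \cite[III.8.2]{BHPV}: for a morphism with connected fibers
from a smooth projective surface onto a smooth curve, a divisor which is supported on one fiber and has
self-intersection zero is a rational multiple of that fiber.

\begin{lem}\label{surface}
Let $N$ be an effective divisor on a smooth projective surface $X$. Suppose that $(K_X\cdot N)<0$ and that
$(N\cdot\Gamma)=0$ for every component $\Gamma$ of $N$. Then $N=\pi^*\Delta$ for a $\BP^1$-fibration
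$\pi : X \to Z$ onto a smooth curve and an effective $\Q$-divisor $\Delta$ on $Z$.
\end{lem}

\Proof
The divisor $N$ is nef and $(N^2)=0$. Since $h^2(nN)=h^0(K_X-nN)\le h^0(K_X)$, the Riemann-Roch theorem gives
\[
h^0(nN)\ \ge\ \chi(\SO_X)-h^0(K_X)-\frac{n}{2}(K_X\cdot N)\ \ge\ 2
\]
for large $n$. The moving part $M$ of $|nN|$ is also nef, whence
\[
0\le (M^2)\le (M\cdot nN)\le (nN\cdot nN)=0 .
\]
So $|M|$ has no base points and maps $X$ onto a curve. Let $\pi : X \to Z$ be the morphism with connected
fibers given by the Stein factorization. As $(M\cdot N)=0$, the divisor $N$ is supported on fibers of $\pi$,
and $N=\pi^*\Delta$ by Zariski's lemma. A general fiber $G$ therefore has $(K_X\cdot G)<0$, and $G\cong\BP^1$
by adjunction.
\QED

We now prove Theorem \ref{main}, (2) in a more precise form.

\begin{thm}\label{retraction}
There is a $T$-morphism $\varphi : \ol{Y} \to S_0$, equal to the identity on $S_0$, whose restriction to $Y$
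is an $\A^1$-fibration onto an open set of $S_0$. It extends $\varphi_{t_0}$ and induces an $\A^1$-fibration
of affine type on every fiber $Y_t$.
\end{thm}

\Proof
Let $g$ be the common genus of the curves $S_{0,t}$, and take $E$ as in Lemma \ref{average} with $m>2g$. For
every $t \in T$ we have $(K_{\ol{Y}_t}\cdot E_t)=-2m$. By Lemma \ref{surface}, $E_t=\pi_t^*\Delta_t$ for a
$\BP^1$-fibration $\pi_t : \ol{Y}_t \to Z_t$. Intersecting with the canonical class shows that
$\deg\Delta_t=m$. So every fiber $G$ of $\pi_t$ satisfies $G\equiv C$, and by \eqref{numC}
\begin{equation}\label{numG}
(S_0\cdot G)=(S\cdot G)=1 .
\end{equation}
Thus $S_{0,t}$ is a section of $\pi_t$, and we identify $Z_t$ with it. Then $\Delta_t=E|_{S_{0,t}}$ has
integer coefficients. Since its degree is $m>2g$, it is very ample and
\[
h^0(\ol{Y}_t,\SO(E_t))=h^0(S_{0,t},\SO(\Delta_t))=m+1-g .
\]

This number does not depend on $t$. By Grauert's theorem \cite[III.12.9]{H}, the sheaf $\SE=\ol{f}_*\SO(E)$ is
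therefore locally free, and its fiber at $t$ is $H^0(\ol{Y}_t,\SO(E_t))$. Hence $\ol{f}^*\SE \to \SO(E)$ is
surjective and defines a $T$-morphism $\psi : \ol{Y} \to \BP(\SE)$. On $\ol{Y}_t$, it is $\pi_t$ followed by
the embedding of $S_{0,t}$ by $|\Delta_t|$. The proper $T$-morphism $\psi|_{S_0}$ is a closed immersion because
it is so on each fiber, and its image is $\psi(\ol{Y})$. So
\[
\varphi=(\psi|_{S_0})^{-1}\circ\psi : \ol{Y} \longrightarrow S_0
\]
is a $T$-morphism which restricts to $\pi_t$ on every $\ol{Y}_t$. A general fiber of $\varphi$ meets $Y$ and
is a smooth fiber of some $\pi_t$. By \eqref{numG}, it is a projective line with exactly one point on $S$.
Hence $\varphi|_Y$ is an $\A^1$-fibration through which $f$ factors. This completes the proof of
Theorem \ref{main}.

It remains to check the additional statements. The morphism $\varphi$ of smooth varieties is equidimensional,
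hence flat, and so $\varphi(Y)$ is open. By \eqref{numG}, $\pi_t|_{Y_t}$ is an $\A^1$-fibration, and it is of
affine type because its image misses the support of $\Delta_t$. Finally, $(E\cdot C)=0$ shows that $\pi_{t_0}$
contracts the fibers of $\varphi_{t_0}$. Both fibrations have the section $S_{0,t_0}$, so they coincide.
\QED

The following example shows how the condition (iii) enters the averaging.

\begin{example}{\em
In the family of \cite[Example 2.6]{GMM}, the boundary $D_{t_0}$ is a chain $\Gamma_1+\Gamma_2+\Gamma_3$ of
three $(-1)$-curves, and the monodromy exchanges $\Gamma_1$ and $\Gamma_3$. The divisor $F=\Gamma_1+\Gamma_2$
is a fiber at infinity of a $\BP^1$-fibration with section $\Gamma_3$. Its average
$\frac12\Gamma_1+\Gamma_2+\frac12\Gamma_3$ involves the section and has self-intersection $\frac12$, so it is
not a rational multiple of a fiber of any fibration. The condition (iii) keeps the section out of the average.
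The monodromy of the other boundary components does no harm. \QED}
\end{example}

\end{document}
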